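# A short proof of the classification of thick ideals of local dualisable modular representations

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $G$ be a finite group, $k$ a field of characteristic $p$, $H=H^*(G,k)$, and $\mathfrak p\in\operatorname{Proj}H$. Let $\mathcal T=\Gamma_{\mathfrak p}\operatorname{StMod}kG$ be the tensor triangulated category of $\mathfrak p$-local, $\mathfrak p$-torsion modules, with unit $\mathbf 1=\Gamma_{\mathfrak p}k$. Write $\mathcal C=\mathcal C(G,\mathfrak p)$ for its thick subcategory of dualisable objects.

The graded completion $R=H^\wedge_{\mathfrak p}$ acts on $\mathcal C$. The *cohomological support* of $X\in\mathcal C$ is the support of $\operatorname{End}^*(X)$ in the homogeneous spectrum $\operatorname{Spec}R$.

**Main Theorem** (Benson–Iyengar–Krause–Pevtsova [1]). *Cohomological support gives a bijection between the thick tensor ideals of $\mathcal C$ and the specialisation closed subsets of $\operatorname{Spec}H^*(G,k)^\wedge_{\mathfrak p}$.*

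### Previous work

The analogous theorem for finite dimensional modules is due to Benson, Carlson and Rickard [3]. The only proof of the Main Theorem that I know is the one in [1]. General invariance results for tensor triangular completion [4, 5, 6] describe the part of the spectrum lying over the locus of completion, which here is only the closed point.

### What is new

We give a new proof, for all $G$, $k$ and $\mathfrak p$. Each of the three steps of [1] is replaced by a direct argument.

| Step | Used in [1] | Used here |
|---|---|---|
| Finiteness of Hom modules | The local regularity theorem of [2], local duality, Matlis duality | A Nakayama argument |
| Elementary abelian groups | Homotopy categories of injectives, the dg BGG correspondence, derived Morita theory, the thick subcategory theorem for formal dg rings | The Künneth formula and a parity argument |
| Passage to $G$ | Quillen's $F$-isomorphism theorem, detection of tensor nilpotence, two surjectivity theorems for Balmer spectra | In a local ring, $\lambda$ or $1-\lambda$ is a unit |

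The last step is an abstract descent theorem, Theorem 3, which to my knowledge is new. Earlier descent results for cohomological stratification assume a "Quillen lifting" property [7], or that the same ring acts on both categories [8]. Theorem 3 needs neither hypothesis.

The proof uses no result of [1] or [2], and no earlier classification of thick or localising subcategories. The local regularity theorem for finite groups comes out as a by-product.

### What is assumed

We use basic commutative algebra and triangulated category theory. This includes the fact that the compact objects form the thick closure of any set of compact generators [9]. We also use the following four standard facts. Morphisms of modules are stable morphisms, and $D$ always denotes a finite dimensional module.

**(F1)** (Evens–Venkov; see [10].) The ring $H$ is noetherian and each $H^*(G,D)$ is a finitely generated $H$-module. In particular, the cohomology ring of a subgroup is finite over $H$.

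**(F2)** (Formal properties of $\Gamma_{\mathfrak p}$; [11, §§4–8], [12, §7].) A module $N$ is $\mathfrak p$-local, or $\mathfrak p$-torsion, when all the $H$-modules $\operatorname{Hom}^*(D,N)$ are. There are maps
$$N\longrightarrow N_{\mathfrak p}=k_{\mathfrak p}\otimes N\longleftarrow \Gamma_{\mathfrak p}N=\mathbf 1\otimes N .$$
The first is the universal map from $N$ to a local module, and $\operatorname{Hom}^*(D,N_{\mathfrak p})=\operatorname{Hom}^*(D,N)_{\mathfrak p}$. The second is the universal map from a torsion module to $N_{\mathfrak p}$. For a subgroup $E$,
$$(\Gamma_{\mathfrak p}N){\downarrow}_E\cong\bigoplus_{\mathfrak p'}\Gamma_{\mathfrak p'}(N{\downarrow}_E),$$
where $\mathfrak p'$ runs over the primes of $H^*(E,k)$ lying over $\mathfrak p$.

**(F3)** ([13, Theorem 2.6].) The action of $H$ induces an isomorphism $R\cong\operatorname{End}^*(\mathbf 1)$. This gives the action of $R$ in the statement of the theorem.

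**(F4)** (Chouinard [14].) A module is projective if its restrictions to all elementary abelian $p$-subgroups $E$ are projective. Thus the modules $k[G/E]$ are compact generators of $\operatorname{StMod}kG$, and $k\in\operatorname{thick}(\bigoplus_E k[G/E])$.

## 2. Descent

Let $\mathcal A$ be a tensor triangulated category in which every object is dualisable, and put $A=\operatorname{End}(\mathbf 1)$. Call $\mathcal A$ *noetherian* if the commutative ring $A$ is noetherian and every $\operatorname{Hom}(X,Y)$ is a finitely generated $A$-module. We assume this throughout the section. An *ideal* of $\mathcal A$ means a thick tensor ideal, and $\langle X\rangle$ is the ideal generated by $X$.

For $\mathfrak q\in\operatorname{Spec}A$, localising all Hom modules gives a noetherian tensor triangulated category $\mathcal A_{\mathfrak q}$ with the same objects [15, §3]. Put
$$\operatorname{supp}X=\{\mathfrak q : X\ne0\text{ in }\mathcal A_{\mathfrak q}\}=V(\operatorname{ann}X),\qquad \operatorname{ann}X=\{a\in A: a\cdot\mathrm{id}_X=0\}.$$

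For $a\in A$ choose a triangle
$$\mathbf 1\xrightarrow{a}\mathbf 1\xrightarrow{u}K(a)\xrightarrow{\delta}\Sigma\mathbf 1 .$$
For $\mathbf a=(a_1,\dots,a_n)$ put $K(\mathbf a)=\bigotimes_iK(a_i)$, and write $u\colon\mathbf 1\to K(\mathbf a)$ for the tensor product of the maps $u$. For an ideal $\mathfrak a\subseteq A$, form $K(\mathfrak a)$ from any finite list of generators. These Koszul objects have the following familiar properties.

**(K1)** Each $a_i^2$ kills $K(\mathbf a)$. If each $a_i$ kills $X$, then $u\otimes X$ is a split monomorphism.

**(K2)** If each $a_i$ acts nilpotently on $X$, then $X\in\langle K(\mathbf a)\rangle$. In particular, $\langle K(\mathfrak a)\rangle$ does not depend on the generators.

**(K3)** $\operatorname{supp}(K(\mathbf a)\otimes X)=V(\mathbf a)\cap\operatorname{supp}X$.

Indeed, (K1) follows from the defining triangles. For (K2), the octahedral axiom shows that an object lies in the thick subcategory generated by the cone of any nilpotent endomorphism. For (K3), Nakayama's lemma shows that no element of $\mathfrak q$ acts invertibly on a nonzero $\operatorname{End}(X)_{\mathfrak q}$.

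Call $\mathcal A$ *classified* if
$$\operatorname{supp}Y\subseteq\operatorname{supp}X\quad\Longrightarrow\quad Y\in\langle X\rangle .$$
In that case $\mathcal I\mapsto\operatorname{supp}\mathcal I=\bigcup_{X\in\mathcal I}\operatorname{supp}X$ is a bijection from ideals to specialisation closed subsets of $\operatorname{Spec}A$, with inverse $V\mapsto\{X:\operatorname{supp}X\subseteq V\}$. To see this, note first that each $V$ is the union of the sets $\operatorname{supp}K(\mathfrak q)$ for $\mathfrak q\in V$. Second, a closed subset of $\operatorname{Spec}A$ contained in $\operatorname{supp}\mathcal I$ has finitely many generic points, so it lies in the support of a single object of $\mathcal I$.

The first lemma is a form of the local–global principle of [16].

**Lemma 1.** *Suppose that for every $X$ and every $\mathfrak q\in\operatorname{supp}X$ we have $K(\mathfrak q)\in\langle X\rangle$ in $\mathcal A_{\mathfrak q}$. Then $\mathcal A$ is classified.*

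*Proof.* By (K2) it suffices to show that $K(\operatorname{ann}X)\in\langle X\rangle$. If this fails, choose an ideal $\mathfrak q\supseteq\operatorname{ann}X$ maximal subject to $K(\mathfrak q)\ne0$ in the Verdier quotient $\mathcal Q=\mathcal A/\langle X\rangle$.

In $\mathcal Q$, the elements of $\mathfrak q$ act nilpotently on $K(\mathfrak q)$. By maximality, all other elements of $A$ act invertibly on it. So $\mathfrak q$ is prime, it lies in $\operatorname{supp}X$, and $K(\mathfrak q)$ remains nonzero in the localisation $\mathcal Q_{\mathfrak q}$. But the tensor functor $\mathcal A_{\mathfrak q}\to\mathcal Q_{\mathfrak q}$ kills $X$, and hence kills $K(\mathfrak q)$ by hypothesis. This is a contradiction. ∎

The next lemma replaces Quillen stratification. It is modelled on Zariski's connectedness theorem. For other connectedness theorems in tensor triangular geometry, see [17, 18].

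**Lemma 2.** *Suppose $A$ is local with maximal ideal $\mathfrak m$. Let $\mathcal I,\mathcal J$ be ideals with $\mathcal I\otimes\mathcal J=0$. If $K(\mathfrak m)\in\langle\mathcal I,\mathcal J\rangle$, then $K(\mathfrak m)$ lies in $\mathcal I$ or in $\mathcal J$.*

*Proof.* We first show that for any $a_1,\dots,a_n\in A$ there are exponents $m_i\ge1$ and a map
$$v\colon L=K(a_1^{m_1},\dots,a_n^{m_n})\longrightarrow K(\mathbf a)\quad\text{with}\quad vu=u,\qquad v\circ\operatorname{Hom}(\mathbf 1,L)=Au. \tag{1}$$
This is trivial for $n=0$. Suppose that $v'\colon L'\to K(a_1,\dots,a_{n-1})$ has been found, and put $a=a_n$. Choose $m$ so that $a^{m-1}$ kills all $a$-power torsion in the noetherian module $\operatorname{Hom}(\mathbf 1,\Sigma L')$. Completing a morphism of triangles gives $c\colon K(a^m)\to K(a)$ with $cu=u$ and $\delta c=a^{m-1}\delta$. Set $v=v'\otimes c$.

For any $f\colon\mathbf 1\to L'\otimes K(a^m)$, the map $(L'\otimes\delta)f$ is killed by $a^m$, hence by $a^{m-1}$. So $(L'\otimes\delta)(L'\otimes c)f=0$. Therefore $(L'\otimes c)f=f'\otimes u$ for some $f'\colon\mathbf 1\to L'$, and $vf=v'f'\otimes u\in Au$. This proves (1).

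Now let the $a_i$ be the squares of the chosen generators of $\mathfrak m$. By (K2), $L\in\langle\mathcal I,\mathcal J\rangle$. Ideals are closed under duals, since $I^\vee$ is a retract of $I^\vee\otimes I\otimes I^\vee$. So for $I\in\mathcal I$ and $J\in\mathcal J$ we have $\operatorname{Hom}(I,J)=\operatorname{Hom}(\mathbf 1,I^\vee\otimes J)=0$, and likewise $\operatorname{Hom}(J,I)=0$. The objects $I\oplus J$ are therefore closed under cones, and $L$ is a retract of one of them.

It follows that $u\colon\mathbf 1\to L$ is a sum $w'+w''$, where $w'$ factors through $\mathcal I$ and $w''$ factors through $\mathcal J$. By (1),
$$vw'=\lambda u,\qquad vw''=(1-\lambda)u$$
for some $\lambda\in A$. One of $\lambda$ and $1-\lambda$ is a unit. So $u\colon\mathbf 1\to K(\mathbf a)$ factors through an object $Z$ of $\mathcal I$ or of $\mathcal J$. By (K1), $u\otimes K(\mathfrak m)$ is a split monomorphism, so $K(\mathfrak m)$ is a retract of $Z\otimes K(\mathfrak m)$. ∎

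**Theorem 3 (Descent).** *Let $F\colon\mathcal A\to\mathcal B$ be an exact tensor functor between noetherian tensor triangulated categories. Suppose that $F$ has a right adjoint $U$ and that $\mathbf 1\in\langle U\mathbf 1\rangle$. If $\mathcal B$ is classified, then so is $\mathcal A$.*

*Proof.* The functor $U$ is exact and $A$-linear. Dualisability gives the projection formula $U(FX\otimes Y)\cong X\otimes UY$. The ring $B=\operatorname{End}_{\mathcal B}(\mathbf 1)\cong\operatorname{Hom}(\mathbf 1,U\mathbf 1)$ is finite over $A$.

We verify the hypothesis of Lemma 1. Given $\mathfrak q\in\operatorname{supp}X$, consider the ideals
$$\mathcal I=\langle X\rangle,\qquad\mathcal J=\{Z:X\otimes Z=0\}$$
of $\mathcal A_{\mathfrak q}$. They satisfy $\mathcal I\otimes\mathcal J=0$.

Let $\mathfrak r\supseteq\mathfrak qB$ be a prime of $B$, and let $Y\in\mathcal B$ have support in $V(\mathfrak r)$. We claim that $UY$ lies in $\mathcal I$ or in $\mathcal J$.

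* If $\mathfrak r\in\operatorname{supp}FX$, then $Y\in\langle FX\rangle$ because $\mathcal B$ is classified. The projection formula gives $UY\in\mathcal I$.
* Otherwise some $b\in B\setminus\mathfrak r$ kills $FX$. Take an integral equation of least degree over $A$ for the image of $b$ in the domain $B/\mathfrak r$. Its constant term $s\in A$ maps into $bB+\mathfrak r$ but not into $\mathfrak r$, so $s\notin\mathfrak q$. Now $s$ acts nilpotently on $FX\otimes Y$, hence on $X\otimes UY$. So $UY\in\mathcal J$.

The support of $FK(\mathfrak q)$ is $V(\mathfrak qB)$, which is a finite union of such sets $V(\mathfrak r)$. As $\mathcal B$ is classified, $FK(\mathfrak q)$ lies in the thick subcategory generated by the objects $Y=K(\mathfrak r)\otimes Z$ with $Z\in\mathcal B$. By the claim,
$$K(\mathfrak q)\otimes U\mathbf 1\cong UFK(\mathfrak q)\in\langle\mathcal I,\mathcal J\rangle .$$
Since $\mathbf 1\in\langle U\mathbf 1\rangle$, we get $K(\mathfrak q)\in\langle\mathcal I,\mathcal J\rangle$. By (K3), $K(\mathfrak q)\notin\mathcal J$. Lemma 2, applied to $\mathcal A_{\mathfrak q}$, gives $K(\mathfrak q)\in\mathcal I$. ∎

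## 3. The category $\mathcal C$ is noetherian

Since $\mathfrak p\in\operatorname{Proj}H$, the ring $H_{\mathfrak p}$ has a unit of positive even degree. So every homogeneous element of $H_{\mathfrak p}$ or $R$ has a power that is a unit times an element of degree zero. Taking degree zero parts therefore identifies $\operatorname{Spec}R$ with the ordinary spectrum of $A=R^0=\operatorname{End}(\mathbf 1)$. It also identifies cohomological support with the support of Section 2.

Thus the Main Theorem follows once we show that **$\mathcal C$ is noetherian and classified**. Note that $A$ is the completion of the noetherian local ring $A_0=(H_{\mathfrak p})^0$.

**Lemma 4.** *The category $\mathcal C$ is noetherian.*

*Proof.* By duality it suffices to show that $\operatorname{Hom}(X,\mathbf 1)$ is finitely generated over $A$ for all $X\in\mathcal C$. Let $a_1,\dots,a_n$ generate the maximal ideal of $A_0$, and put $K=K(\mathbf a)$.

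We first treat objects of the form $K\otimes X$. The Koszul object of $\mathbf a$ on $k_{\mathfrak p}$ is already $\mathfrak p$-torsion, so it is unchanged by $\Gamma_{\mathfrak p}$ and equals $K$. Hence $K\otimes D$ lies in $\operatorname{thick}(D_{\mathfrak p})$ and is compact in $\mathcal T$. These objects generate $\mathcal T$, because no $a_i$ acts invertibly on a nonzero $\mathfrak p$-torsion $H_{\mathfrak p}$-module.

As $X$ is dualisable, $K\otimes X$ is also compact in $\mathcal T$. It therefore lies in the thick subcategory generated by the modules $D_{\mathfrak p}$. By (F1) and (F2),
$$\operatorname{Hom}(K\otimes X,\mathbf 1)=\operatorname{Hom}(K\otimes X,k_{\mathfrak p})$$
is finitely generated.

We now remove the factors $K(a_i)$ one at a time, by the usual derived Nakayama argument. Put $a=a_i$ and $M=\operatorname{Hom}(X,\mathbf 1)$, where $X\in\mathcal C$ is arbitrary. The module $M/aM$ embeds in $\operatorname{Hom}(K(a)\otimes\Sigma^{-1}X,\mathbf 1)$. So it suffices to show that if $M=M'+aM$ with $M'$ a finitely generated submodule, then $M=M'$.

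Given $m_0\in M$, write successively $m_j=e_j+am_{j+1}$ with $e_j\in M'$. Since $M'$ is complete, the sums $m_j'=\sum_{l\ge0}a^le_{j+l}$ exist in $M'$, and
$$m_j-m_j'=a(m_{j+1}-m_{j+1}').$$
So $m_0-m_0'$ factors through the homotopy colimit of $X\xrightarrow aX\xrightarrow a\cdots$. This colimit is zero because $X$ is $\mathfrak p$-torsion. Hence $m_0=m_0'\in M'$. ∎

## 4. Elementary abelian groups

In this section $G=E$ is elementary abelian with basis $g_1,\dots,g_r$. Let $x_1,\dots,x_r\in H^1(E,\mathbb F_p)$ be the dual basis, let $s_i=\beta x_i$ be their Bocksteins, and put $S=k[s_1,\dots,s_r]$. Then $H$ is free over $S$ on the square-free monomials $x_I$. The $p$th power of any homogeneous element of $H$ lies in $S$.

After renumbering, $s_1\notin\mathfrak p$. Let $\hat S$ be the graded completion of $S$ at $\mathfrak p\cap S$. Then
$$\hat S=\mathcal O[s_1^{\pm1}],\qquad R=H\otimes_S\hat S,\qquad a^p\in\mathcal O\ \text{ for all }a\in A.$$
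Here $\mathcal O$ is the completed local ring of a point of $\mathbb P^{r-1}_k$, so it is regular.

An $S$-linear map between finitely generated graded $\hat S$-modules is automatically $\hat S$-linear. Indeed, it is so modulo each power of $\mathfrak p\cap S$, and Krull's intersection theorem applies.

Write $\pi X=\operatorname{Hom}^*(\mathbf 1,X)$. For $X\in\mathcal C$ this is finitely generated over $\hat S$, by Lemma 4 and periodicity. Since $k$ generates $\operatorname{StMod}kE$, the unit generates $\mathcal T$. So $\pi X=0$ implies $X=0$.

### The Koszul construction on the group elements

Each $g\in E$ acts as a natural automorphism of every $kE$-module $N$. Let $\Theta_iN$ be the fibre of $g_i-1\colon N\to N$ in the stable category, and put $\Theta N=\Theta_r\cdots\Theta_1N$. We need this object only up to isomorphism. It is the image in the stable category of the Koszul cochain complex $\operatorname{Kos}(N)$ of $g_1-1,\dots,g_r-1$ on $N$. This complex is also the starting point of the BGG arguments in [19] and [1]. As $(g_i-1)^p=0$,
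$$\operatorname{thick}(\Theta N)=\operatorname{thick}(N). \tag{2}$$

Call a module $L$ *$E$-trivial* if every $g\in E$ acts as the identity of $L$ in the stable category. Tensor products of $E$-trivial modules are $E$-trivial. The universal properties in (F2) show that first $k_{\mathfrak p}$, and then $\mathbf 1$, is $E$-trivial.

If $L$ is $E$-trivial, then stably $g$ acts on $L\otimes N$ and on $\operatorname{Hom}_k(L,N)$ through $N$ alone. Taking fibres one at a time gives
$$\Theta(L\otimes N)\cong L\otimes\Theta N,\qquad \Theta\operatorname{Hom}_k(L,N)\cong\operatorname{Hom}_k(L,\Theta N). \tag{3}$$

**Lemma 5.** *For $X\in\mathcal C$ there is an isomorphism of graded $R$-modules*
$$\pi(\Theta X)\cong R\otimes_{\hat S}\pi X .$$
*Moreover, $\mathcal C=\operatorname{thick}(\mathbf 1)$.*

*Proof.* Let $P=E\times\mathbb Z^r$, and define $\alpha,\sigma\colon P\to E$ by
$$\alpha(e,n)=e,\qquad\sigma(e,n)=e\,g_1^{n_1}\cdots g_r^{n_r}.$$
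Let $N$ be any $kE$-module. The Koszul resolution for $\mathbb Z^r$ gives
$$H^*(E,\operatorname{Kos}N)=H^*(P,\sigma^*N),$$
with $H$ acting through $\alpha^*$.

Let $y_i\in H^1(P,\mathbb F_p)$ be the class $(e,n)\mapsto n_i \bmod p$. The map $(e,n)\mapsto(\sigma(e,n),n)$ is an automorphism of $P$. So by the Künneth formula, each element of $H^*(P,\sigma^*N)$ is uniquely of the form $\sum_Iy_I\,\sigma^*m_I$ with $m_I\in H^*(E,N)$.

We have $\alpha^*x_i=\sigma^*x_i-y_i$. Also $\beta y_i=0$, because $y_i$ lifts to an integral class. Hence $\alpha^*$ and $\sigma^*$ agree on $S$, and we obtain an $H$-linear map
$$H\otimes_SH^*(E,N)\longrightarrow H^*(E,\operatorname{Kos}N),\qquad h\otimes m\longmapsto\alpha^*h\cdot\sigma^*m. \tag{4}$$
It sends $x_I\otimes m$ to $\pm y_I\,\sigma^*m$ plus terms of lower degree in the $y_i$. So it is bijective.

Take $N=\operatorname{Hom}_k(\mathbf 1,X)$. Its Tate cohomology is $\pi X$, and by (3) the Tate cohomology of $\operatorname{Kos}N$ is $\pi(\Theta X)$. The element $s_1$ acts invertibly on both, and ordinary and Tate cohomology agree in high degrees. Inverting $s_1$ in (4) therefore gives an $H$-linear isomorphism
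$$R\otimes_{\hat S}\pi X=H\otimes_S\pi X\cong\pi(\Theta X).$$
It is automatically $\hat S$-linear, hence $R$-linear.

Since $\mathcal O$ is regular and $R$ is free over $\hat S$, the module $\pi(\Theta X)$ has a finite resolution by finitely generated free graded $R$-modules. Any $Y\in\mathcal C$ for which $\pi Y$ has such a resolution lies in $\operatorname{thick}(\mathbf 1)$. To see this, realise the surjection onto $\pi Y$ by a map from a finite sum of shifts of $\mathbf 1$, pass to the fibre, and induct on the length of the resolution. So $\Theta X\in\operatorname{thick}(\mathbf 1)$, and $X\in\operatorname{thick}(\mathbf 1)$ by (2). ∎

**Lemma 6.** *If $0\ne t\in\mathcal O$, then $t$ kills $K(t)$, and $K(t)$ is $E$-trivial.*

*Proof.* Embed $E$ in $\tilde E=(\mathbb Z/p^2)^r$. Then $H^*(\tilde E,k)=S\otimes_k\Lambda$, where $\Lambda$ is an exterior algebra on $r$ classes of degree one. Restriction to $E$ is the identity on $S$ and kills these classes. This holds also for $p=2$.

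Let $\tilde{\mathfrak p}$ be the preimage of $\mathfrak p$, and put $\tilde{\mathbf 1}=\Gamma_{\tilde{\mathfrak p}}k$. The only prime over $\tilde{\mathfrak p}$ is $\mathfrak p$, so $\tilde{\mathbf 1}{\downarrow}_E\cong\mathbf 1$ by (F2). By (F3), restriction gives a ring homomorphism
$$\operatorname{End}^*(\tilde{\mathbf 1})=\hat S\otimes_k\Lambda\longrightarrow R$$
that extends restriction in cohomology. It is $S$-linear, hence $\hat S$-linear. So it fixes $t$ and kills every element of odd degree.

Form the triangle
$$\tilde{\mathbf 1}\xrightarrow t\tilde{\mathbf 1}\xrightarrow u\tilde K\xrightarrow\delta\Sigma\tilde{\mathbf 1},$$
so that $\tilde K{\downarrow}_E\cong K(t)$. Let $f$ be an endomorphism of $\tilde K$ with $fu=0$. Then $f=h\delta$ for some $h\colon\Sigma\tilde{\mathbf 1}\to\tilde K$. The map $\delta h$ is killed by $t$, which is a nonzerodivisor in $\hat S\otimes_k\Lambda$. So $\delta h=0$, and $h=u\varepsilon$ for some $\varepsilon\colon\Sigma\tilde{\mathbf 1}\to\tilde{\mathbf 1}$. As $\varepsilon$ has odd degree, $f$ restricts to zero on $E$.

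This applies to $f=t$. It also applies to $f=g-1$ for $g\in E$, since $g$ acts naturally on $k\tilde E$-modules and, as before, is the identity on $\tilde{\mathbf 1}$. ∎

We finish with a residue field argument, in the style of Dell'Ambrogio and Stanley [20].

**Proposition 7.** *The category $\mathcal C(E,\mathfrak p)$ is classified.*

*Proof.* We use Lemma 1. Let $\mathfrak q\in\operatorname{supp}X$ and $\mathfrak n=\mathfrak q\cap\mathcal O$. Since $p$th powers of elements of $A$ lie in $\mathcal O$, localising at $\mathfrak q$ is the same as localising at $\mathfrak n$.

Choose $t_1,\dots,t_d\in\mathfrak n$ forming a regular system of parameters of $\mathcal O_{\mathfrak n}$, and put $K=K(\mathbf t)$. By Lemma 6, $K$ is $E$-trivial and is killed by each $t_j$. Using (3), put
$$Y=\Theta(K\otimes X)\cong K\otimes\Theta X .$$
Then $Y\in\langle X\rangle$, and each $t_j$ kills $Y$. By (2) and (K3), $Y\ne0$ in $\mathcal C_{\mathfrak q}$.

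The sequence $\mathbf t$ is regular on the free $\mathcal O_{\mathfrak n}$-module $R_{\mathfrak q}$. So $(\pi K)_{\mathfrak q}=R_{\mathfrak q}/(\mathbf t)$, generated by $u$. The module $\pi(K\otimes X)_{\mathfrak q}$ is killed by $\mathbf t$, so it is free of finite rank over the graded field $\hat S_{\mathfrak n}/(\mathbf t)$. By Lemma 5, $(\pi Y)_{\mathfrak q}$ is free of finite rank over $R_{\mathfrak q}/(\mathbf t)$.

Work now in $\mathcal C_{\mathfrak q}$, and choose a homogeneous basis $e_l\colon\Sigma^{n_l}\mathbf 1\to Y$ of this module. Each $e_l$ extends along $u$ to a map $\Sigma^{n_l}K\to Y$: compose $K\otimes e_l$ with a retraction $K\otimes Y\to Y$ of $u\otimes Y$, which exists by (K1). The resulting map
$$\bigoplus_l\Sigma^{n_l}K\longrightarrow Y$$
induces an isomorphism on $\pi(-)_{\mathfrak q}$. Since $\mathcal C=\operatorname{thick}(\mathbf 1)$, it is an isomorphism in $\mathcal C_{\mathfrak q}$.

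As $Y\ne0$, we get $K\in\langle X\rangle$ in $\mathcal C_{\mathfrak q}$. Finally, $K(\mathfrak q)\in\langle K\rangle$ by (K2). ∎

## 5. Proof of the Main Theorem

Let $G$ be arbitrary again. Consider the pairs $(E,\mathfrak p')$ in which $E\le G$ is an elementary abelian $p$-subgroup and $\mathfrak p'$ is a prime of $H^*(E,k)$ lying over $\mathfrak p$. By (F1) there are finitely many such pairs. Put
$$\mathcal B=\prod_{(E,\mathfrak p')}\mathcal C(E,\mathfrak p').$$
Each factor is noetherian and classified, by Lemma 4 and Proposition 7. Hence so is $\mathcal B$.

Define an exact tensor functor $F\colon\mathcal C\to\mathcal B$ by restriction, and a functor $U$ on $\mathcal B$ by induction:
$$FX=\bigl(\Gamma_{\mathfrak p'}(X{\downarrow}_E)\bigr)_{(E,\mathfrak p')},\qquad UY=\bigoplus_{(E,\mathfrak p')}Y_{(E,\mathfrak p')}{\uparrow}^G .$$
By (F2),
$$U\mathbf 1\cong\bigoplus_E\mathbf 1{\downarrow}_E{\uparrow}^G\cong\bigoplus_E\mathbf 1\otimes k[G/E].$$
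This object is dualisable in $\mathcal T$, being the image of a finite dimensional module under the tensor functor $\Gamma_{\mathfrak p}$. Lemma 5 gives $\mathcal B=\operatorname{thick}(\mathbf 1)$, so $U$ takes values in $\operatorname{thick}(U\mathbf 1)\subseteq\mathcal C$.

For fixed $E$, distinct primes $\mathfrak p',\mathfrak p''$ over $\mathfrak p$ are incomparable, by (F1). So a $\mathfrak p''$-torsion module vanishes on localising at $\mathfrak p'$, and has no nonzero maps to a $\mathfrak p'$-local module. For $X\in\mathcal C$ and $Y\in\mathcal C(E,\mathfrak p')$, Frobenius reciprocity and (F2) now give
$$\operatorname{Hom}(X,Y{\uparrow}^G)=\operatorname{Hom}(X{\downarrow}_E,Y)=\operatorname{Hom}(\Gamma_{\mathfrak p'}(X{\downarrow}_E),Y).$$
Thus $U$ is right adjoint to $F$.

By (F4), $\mathbf 1\in\operatorname{thick}(U\mathbf 1)$. It follows that every $X\in\mathcal C$ lies in
$$\operatorname{thick}(X\otimes U\mathbf 1)=\operatorname{thick}(UFX)\subseteq\operatorname{thick}(U\mathbf 1).$$
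So $\mathcal C$ is essentially small and is generated as a thick subcategory by the modules $\Gamma_{\mathfrak p}k[G/E]$. This recovers the local regularity theorem of [2] for finite groups.

The category $\mathcal C$ is noetherian by Lemma 4, so all the hypotheses of Theorem 3 hold. Hence $\mathcal C$ is classified. By the first paragraph of Section 3, this proves the Main Theorem. ∎
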